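# Singularity categories of homotopical complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of characteristic $p>0$. For every space $X$ that is elliptic at $p$, we classify the localizing subcategories of the derived category of $C_*(\Omega X;k)$. They correspond to sets of homogeneous primes in a central subalgebra of the loop homology. When $X$ is finite, Koszul duality then gives all thick subcategories of the bounded derived category and the singularity category of $C^*(X;k)$. For a simply connected finite complex, a classification of this kind exists if and only if the loop homology has polynomial growth. There are applications to finite groups, and the rational analogue is false.

## 1. Introduction

### 1.1. The problem

Greenlees and Stevenson [GS] attach a bounded derived category $\mathsf D^b(R)$ and a singularity category $\mathsf D_{\rm sg}(R)=\mathsf D^b(R)/\mathsf D^c(R)$ to a ring spectrum with a normalization. Under Gorenstein and completeness hypotheses, they identify the latter with the cosingularity category of the Koszul dual of $R$. One would like to go on and describe these categories.

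The model is the theory of complete intersection rings. There, thick subcategories are classified by support varieties, by work of Takahashi [Ta] for hypersurfaces and of Stevenson [St] and Carlson–Iyengar [CI] in general. These arguments start from a presentation of the ring as a regular ring modulo a regular sequence.

Gulliksen [Gu] characterized complete intersections without a presentation, by the polynomial growth of $\operatorname{Ext}^*_R(k,k)$. For $R=C^*(X)$ this becomes polynomial growth of $H_*(\Omega X)$. It is the weakest of the homotopical complete intersection conditions studied in [BGS], and it supplies no presentation. We show that in positive characteristic it is nevertheless exactly the condition needed for a classification.

### 1.2. The classification

Let $X$ be a connected space whose fundamental group $\pi$ is a finite $p$-group, and let $\Omega_0X$ be the identity component of its loop space. We call $X$ *elliptic* if $H_*(\Omega_0X;\mathbb F_p)$ is an elliptic Hopf algebra in the sense of Félix, Halperin and Thomas. For finite complexes this is equivalent to polynomial growth.

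In this situation $H_*(\Omega_0X;k)$ is finite over a central polynomial sub Hopf algebra $Z$ that is stable under $\pi$. Put $A=Z^\pi$. Throughout, $\operatorname{Spec}$ means the space of homogeneous primes.

**Theorem A** (6.4, 7.3). *Let $X$ be elliptic and $\mathcal E=C_*(\Omega X;k)$. Support gives bijections*

$$\{\text{localizing subcategories of }\mathsf D(\mathcal E)\}\ \longleftrightarrow\ \{\text{subsets of }\operatorname{Spec}A\},$$

$$\{\text{thick subcategories of }\mathsf D^c(\mathcal E)\}\ \longleftrightarrow\ \{\text{specialization closed subsets of }\operatorname{Spec}A\}.$$

There is no formality or commutativity hypothesis on $\mathcal E$, and $X$ need not be finite.

**Theorem B** (8.3). *Let $X$ be a simply connected finite complex and $R=C^*(X;k)$. The following are equivalent.*

1. *$H_*(\Omega X;k)$ has polynomial growth.*
2. *For some noetherian central subalgebra $A\subseteq H_*(\Omega X;k)$, the $A$-supports of the modules $\operatorname{Ext}_R^*(M,k)$ classify the thick subcategories of $\mathsf D^b(R)$.*

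*When they hold, $A$ may be taken to be polynomial, and the thick subcategories of $\mathsf D_{\rm sg}(R)$ correspond to the specialization closed subsets of $\operatorname{Proj}A$.*

This applies, for instance, to simply connected compact homogeneous spaces at every prime. Theorem 8.2 gives a version for finite groups $G$ with $BG^\wedge_p$ elliptic. It describes all of $\mathsf D^b(C^*(BG))$ when the centralizers of elements of order $p$ are $p$-nilpotent.

### 1.3. The method, and earlier work

The shape of Theorem A is that of the stratification theorems of Benson, Iyengar and Krause [BIK1], which cover formal commutative noetherian DG algebras. Singularity categories of cochains have been described through explicit $A_\infty$-models for groups with cyclic Sylow subgroup [BG1] and groups of tame type [B2].

The formalism of [BIK1] requires a ring acting on the category, whereas our $Z$ is only central in the homotopy of $\mathcal E$. We replace the action by the tensor product of local systems, used in two ways.

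* It identifies the localizing subcategory of bimodules generated by $\mathcal E$ (Proposition 5.2). This gives a local-to-global principle. Testing the complete intersection property on the diagonal is in the spirit of [BILP].
* Tensoring with one fixed module turns any module supported at a single prime into a sum of copies of a standard module (Proposition 6.2). This gives minimality.

The construction of self-maps in Section 7 follows Hopkins and Smith [HS].

### 1.4. Limitations

Positive characteristic is essential (Example 9.3). For a finite group with non-isolated singularities, we classify only the thick subcategories of the part of $\mathsf D^b(C^*(BG))$ generated by $C^*(BG)$ and $k$. The rest of that category is not treated here.

### 1.5. Contents

Section 2 fixes conventions and Section 3 collects the Hopf algebra input. Sections 4–6 classify the localizing subcategories, and Section 7 deals with small modules. Section 8 passes to singularity categories. Section 9 contains examples, and Section 10 is a glossary.

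## 2. Conventions

Rings are ring spectra, modules are left modules, and functors are derived. We write $M_*$ for homotopy and $[M,N]_*$ for graded maps. Unadorned tensor products, chains and cochains are over $k$. Algebraic notions are graded, and "even" imposes no condition when $p=2$. We say that $M$ *builds* the objects of $\operatorname{Loc}(M)$ and *finitely builds* those of $\operatorname{Thick}(M)$. The small modules form $\mathsf D^c$.

We use three standard facts.

**(2.1)** The inclusion of $\operatorname{Loc}(M)$ has a right adjoint. A small module built by a set of small modules is finitely built by them [Ne, Theorem 2.1].

**(2.2)** There is a natural spectral sequence $\operatorname{Ext}_{\mathcal E_*}(M_*,N_*)\Rightarrow[M,N]_*$ [EKMM, IV.4]. The resulting filtration is finite when $M$ is small. If $N_*$ is injective, then $[M,N]_*=\operatorname{Hom}_{\mathcal E_*}(M_*,N_*)$. In particular, a module with injective homotopy is determined by its homotopy.

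**(2.3)** Modules over $\mathcal E=C_*(\Omega X)$ are local systems of $k$-modules on $X$. They therefore have a tensor product with unit $k$, and $\mathcal E_*$ acts on $(M\otimes N)_*=M_*\otimes N_*$ through its coproduct.

Bimodules are local systems on $X\times X$. If $\Delta$ is the diagonal, then the bimodule $\mathcal E$ is $\Delta_!k$, where $\Delta_!$ is left adjoint to $\Delta^*$. The action on the homotopy of $\Delta^*B$ is the adjoint action
$$\operatorname{ad}(h)b=\sum\pm\, h'\,b\,S(h''),$$
where $S$ is the antipode.

## 3. Elliptic Hopf algebras

### 3.1. The growth condition

Let $H$ be a connected cocommutative Hopf algebra of finite type over $\mathbb F_p$. It is *nilpotent* if it has a finite chain of normal sub Hopf algebras
$$\mathbb F_p=H^{(0)}\subseteq H^{(1)}\subseteq\dots\subseteq H^{(n)}=H$$
with $H^{(i)}/\!/H^{(i-1)}$ central in $H/\!/H^{(i-1)}$. It is *elliptic* if it is nilpotent and finitely generated. It has *finite depth* if $\operatorname{Ext}^*_H(\mathbb F_p,H)\ne0$.

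**Theorem 3.1** ([FHLT], [FHT]). *The mod $p$ loop homology of a simply connected finite complex has finite depth. A Hopf algebra of finite depth is elliptic if and only if it has polynomial growth.*

### 3.2. A central polynomial subalgebra

The next lemma is essentially in [FHT]. We give a proof because we need the subalgebra to be closed under the coproduct.

**Lemma 3.2.** *Let $H$ be elliptic, with an action of a finite group $\pi$ by Hopf algebra automorphisms. Then $H$ is a finite free module over a $\pi$-stable central sub Hopf algebra $Z$ that is polynomial on finitely many even generators.*

*Proof.* Call $y$ *finite* if $\operatorname{ad}(H)y$ is finite dimensional. The finite elements form a subalgebra. Moreover, $y$ is finite as soon as $\operatorname{ad}(x)y$ is finite for each member $x$ of a finite set of generators of positive degree.

We show that every $y\in H^{(i)}$ is finite, by induction on $i$ and then on the degree of $y$. The Hopf commutator
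$$[x,y]=\sum\pm\, x'y'S(x'')S(y'')$$
is a coalgebra map $H\otimes H^{(i)}\to H$. It becomes trivial in $H/\!/H^{(i-1)}$, so it lands in $H^{(i-1)}$. Now
$$\operatorname{ad}(x)y=\sum\pm\,[x,y']\,y''.$$
When $x$ has positive degree, the term with $y'=1$ vanishes. All the remaining factors are finite by induction.

It follows that $H$ is generated by a finite dimensional subspace $V$ that is stable under $\operatorname{ad}(H)$ and $\pi$. The matrix coefficients of $V$ generate a finitely generated sub Hopf algebra $K$ of the commutative Hopf algebra $H^*$. Since $H$ is finitely generated, $K$ has a finite dimensional space of primitives.

If $K$ were infinite dimensional, then for every $n$ its sub Hopf algebra of $p^n$th powers would be nontrivial. It would contain a nonzero primitive of degree at least $p^n$. Hence $K$ is finite dimensional.

The Hopf kernel $N$ of $H\to K^*$ acts trivially on $V$, hence on $H$, and so is central. It is $\pi$-stable, and $H$ is free of finite rank over it [MM]. By the Artin–Tate lemma $N$ is finitely generated. Borel's theorem [MM] writes $N$ as a tensor product of monogenic algebras. For large $n$, the $p^n$th powers of its even elements therefore span a sub Hopf algebra $Z$ as required. ∎

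We extend scalars to $k$ without changing notation. Thus $Z=k[\chi_1,\dots,\chi_c]$, with augmentation ideal $\mathfrak m$.

**Lemma 3.3.** *If $I$ is an injective $Z$-module, then $H\otimes_ZI$ is an injective $H$-module.*

*Proof.* The finite dimensional Hopf algebra $H/\mathfrak mH$ is Frobenius. By Nakayama's lemma and a comparison of ranks, $\operatorname{Hom}_Z(H,Z)$ is free of rank one over $H$. Hence $H\otimes_ZI$ is a shift of the coinduced module $\operatorname{Hom}_Z(H,I)$. ∎

## 4. Torsion, localization and support

Until Section 6.3, $X$ is simply connected and elliptic. We write $\mathcal E=C_*(\Omega X)$ and $H=\mathcal E_*$, and we fix $Z$ as in Lemma 3.2.

A multiplicative set $U$ of homogeneous elements of $Z$ satisfies the Ore condition in $H$. There is therefore a ring map $\mathcal E\to\mathcal E[U^{-1}]$ such that
$$L_UM=\mathcal E[U^{-1}]\otimes_{\mathcal E}M$$
is a localization functor, with $(L_UM)_*=U^{-1}M_*$ [Lu, §7.2.3]. We write $L_x$ when $U$ consists of the powers of $x$, and $M_{\mathfrak p}$ when $U$ is the complement of a prime $\mathfrak p$. Let $\Gamma_xM$ be the fibre of $M\to L_xM$.

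A module is *$\mathfrak a$-torsion* if every element of the ideal $\mathfrak a$ acts locally nilpotently on its homotopy. It is *$\mathfrak p$-local* if the homogeneous elements outside $\mathfrak p$ act invertibly. The long exact sequence shows that the functors above preserve torsion modules and local modules, so they commute with one another.

For $\mathfrak a=(x_1,\dots,x_r)$ put $\Gamma_{\mathfrak a}=\Gamma_{x_1}\cdots\Gamma_{x_r}$. Then $\Gamma_{\mathfrak a}M\to M$ is the universal map from an $\mathfrak a$-torsion module, so it does not depend on the generators. All these functors are exact and preserve sums.

**Definition 4.1.** Put $\Phi_{\mathfrak p}M=\Gamma_{\mathfrak p}M_{\mathfrak p}$ and
$$\operatorname{supp}M=\{\mathfrak p\in\operatorname{Spec}Z\mid\Phi_{\mathfrak p}M\ne0\}.$$

Let $I(\mathfrak p)$ be the injective hull of $Z/\mathfrak p$.

**Lemma 4.2.** *Up to a shift, $(\Phi_{\mathfrak p}\mathcal E)_*\cong H\otimes_ZI(\mathfrak p)$. Moreover, $\operatorname{supp}\Phi_{\mathfrak p}\mathcal E=\{\mathfrak p\}$.*

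*Proof.* Choose a regular sequence generating $\mathfrak pZ_{\mathfrak p}$, and apply the corresponding functors $\Gamma_x$ to $\mathcal E_{\mathfrak p}$ in turn. Since $H$ is free over $Z$, at each step the map to $L_x$ is injective on homotopy. The result is $H$ tensored with the top local cohomology of $Z_{\mathfrak p}$, which is a shift of $I(\mathfrak p)$.

Now let $\mathfrak q\ne\mathfrak p$. If $\mathfrak p\not\subseteq\mathfrak q$, localization at $\mathfrak q$ kills $\Phi_{\mathfrak p}\mathcal E$. Otherwise some element of $\mathfrak q$ acts invertibly on it, so $\Gamma_{\mathfrak q}$ kills it. ∎

The case $\mathfrak p=\mathfrak m$ will be used repeatedly. We put
$$T=\Gamma_{\mathfrak m}\mathcal E,\qquad T_*\cong H\otimes_ZJ,$$
where $J$ is a shift of the local cohomology module $H^c_{\mathfrak m}(Z)$.

## 5. The diagonal

### 5.1. The bimodules built by $\mathcal E$

**Lemma 5.1.** *The module $k$ builds every $\mathfrak m$-torsion module. In particular it builds $T$.*

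*Proof.* The homotopy of $T$ is bounded above, and $\mathcal E$ is connective with $\mathcal E_0=k$. Thus $T$ is the colimit of its covers $\tau_{\ge-n}T$, each of which is a finite extension of shifts of $k$-vector spaces. So $k$ builds $T$.

If $M$ is $\mathfrak m$-torsion then $M\simeq\Gamma_{\mathfrak m}M$. This is built by $\Gamma_{\mathfrak m}\mathcal E=T$, because $\mathcal E$ builds $M$. ∎

**Proposition 5.2.** *A bimodule $B$ is built by the bimodule $\mathcal E$ if and only if $\Delta^*B$ is $\mathfrak m$-torsion.*

*Proof.* The bimodules satisfying the second condition form a localizing subcategory. It contains $\mathcal E$: since $Z$ is a central sub Hopf algebra,
$$\operatorname{ad}(z)h=\sum z'S(z'')\,h=0\qquad(z\in\mathfrak m,\ h\in H).\tag{5.1}$$
This proves one implication.

Conversely, suppose $\Delta^*B$ is $\mathfrak m$-torsion. Choose a triangle $B'\to B\to B''$ with $B'\in\operatorname{Loc}(\mathcal E)$ and $[\mathcal E,B'']_*=0$. Then $\Delta^*B''$ is $\mathfrak m$-torsion, so it is built by $k$. On the other hand,
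$$[k,\Delta^*B'']_*=[\Delta_!k,B'']_*=0.$$
Hence $\Delta^*B''=0$, and so $B''=0$. ∎

**Corollary 5.3.** *Every module $M$ builds $L_UM$, $\Gamma_{\mathfrak a}M$ and $\Phi_{\mathfrak p}M$.*

*Proof.* The calculation (5.1) applies equally to $h\in U^{-1}H$. So $\mathcal E$ builds $\mathcal E[U^{-1}]$ as a bimodule. Applying $-\otimes_{\mathcal E}M$ shows that $M$ builds $L_UM$. The other two modules are obtained by taking fibres and iterating. ∎

### 5.2. From local to global

With Corollary 5.3 in hand, the usual noetherian induction goes through.

**Proposition 5.4.** *For every module $M$,*
$$\operatorname{Loc}(M)=\operatorname{Loc}(\Phi_{\mathfrak p}M\mid\mathfrak p\in\operatorname{Spec}Z).$$

*Proof.* Let $\mathcal L$ denote the right-hand side. By Corollary 5.3 it suffices to show that $M\in\mathcal L$. Suppose not, and choose an ideal $\mathfrak a$ maximal subject to $\Gamma_{\mathfrak a}M\notin\mathcal L$. It is a proper ideal.

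Suppose $xy\in\mathfrak a$ with $x,y\notin\mathfrak a$. Then $L_xL_y\Gamma_{\mathfrak a}M=0$, so there is a triangle
$$\Gamma_{\mathfrak a+(x)}M\longrightarrow\Gamma_{\mathfrak a}M\longrightarrow L_x\Gamma_{\mathfrak a+(y)}M.$$
Both ends lie in $\mathcal L$, by maximality and Corollary 5.3. This is a contradiction, so $\mathfrak a$ is prime.

The fibre of $\Gamma_{\mathfrak a}M\to\Phi_{\mathfrak a}M$ is the filtered colimit of the modules $\Gamma_{\mathfrak a+(s)}M$ with $s\notin\mathfrak a$. These lie in $\mathcal L$, and so does $\Phi_{\mathfrak a}M$. This is again a contradiction. ∎

## 6. Localizing subcategories

### 6.1. Modules supported at one prime

**Lemma 6.1.** *Let $V$ be a nonzero $\mathfrak p$-local, $\mathfrak p$-torsion $Z$-module. Then $V\otimes J$, with $Z$ acting through its coproduct, is a nonempty sum of shifts of $I(\mathfrak p)$.*

*Proof.* By Matlis' structure theorem, it is enough to show that $V\otimes J$ is $\mathfrak p$-local, $\mathfrak p$-torsion and injective.

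The coproduct of $x\in Z$ is $x\otimes1$ plus an element of $Z\otimes\mathfrak m$. The latter commutes with $x\otimes1$ and acts locally nilpotently on $V\otimes J$. This gives the first two properties.

Let $\kappa$ be the graded residue field at $\mathfrak p$. The annihilators in $V$ of the powers of $\mathfrak p$ form an exhaustive filtration whose quotients are free $\kappa$-modules. Over a noetherian ring, injectives are closed under sums, extensions and increasing unions. We may therefore assume $V=\kappa$.

Now $\kappa\otimes J$ is, up to a shift, the top local cohomology of $\kappa\otimes Z=\kappa[\chi_1,\dots,\chi_c]$ at $(\chi_1,\dots,\chi_c)$. It is thus injective over $\kappa\otimes Z$. The ring $Z$ acts through the composite
$$Z\xrightarrow{\ \text{coproduct}\ }Z\otimes Z\longrightarrow\kappa\otimes Z.$$
The shear map $a\otimes b\mapsto\sum ab'\otimes b''$ is an automorphism of $Z\otimes Z$ over its first factor. So this composite is the standard inclusion $Z\to\kappa\otimes Z$ followed by an automorphism, and in particular it is flat. Restriction along a flat map preserves injectives. ∎

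**Proposition 6.2.** *Let $M$ be a nonzero $\mathfrak p$-local, $\mathfrak p$-torsion $\mathcal E$-module. Then $M\otimes T$ is a nonempty sum of shifts of $\Phi_{\mathfrak p}\mathcal E$. Consequently*
$$\operatorname{Loc}(M)=\operatorname{Loc}(\Phi_{\mathfrak p}\mathcal E).$$

*Proof.* The tensor identity for the sub Hopf algebra $Z\subseteq H$ gives isomorphisms of $H$-modules
$$(M\otimes T)_*\cong M_*\otimes(H\otimes_ZJ)\cong H\otimes_Z(M_*\otimes J).$$
By Lemmas 6.1 and 4.2, this is a nonempty sum of shifts of $(\Phi_{\mathfrak p}\mathcal E)_*$. It is injective by Lemma 3.3, so the first assertion follows from (2.2).

Since $k$ builds $T$, the module $M=M\otimes k$ builds $M\otimes T$, and hence its summand $\Phi_{\mathfrak p}\mathcal E$. Conversely, $\Phi_{\mathfrak p}\mathcal E$ builds $\Phi_{\mathfrak p}M\simeq M$, because $\mathcal E$ builds $M$. ∎

### 6.2. The simply connected case

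**Theorem 6.3.** *For a simply connected elliptic space, support is a bijection from the localizing subcategories of $\mathsf D(\mathcal E)$ to the subsets of $\operatorname{Spec}Z$.*

*Proof.* Propositions 5.4 and 6.2 give
$$\operatorname{Loc}(M)=\operatorname{Loc}(\Phi_{\mathfrak p}\mathcal E\mid\mathfrak p\in\operatorname{supp}M),$$
so a localizing subcategory is determined by its support. The modules supported in a given subset form a localizing subcategory, and by Lemma 4.2 its support is that subset. ∎

### 6.3. Fundamental groups

Now let $X$ be any elliptic space, with universal cover $q\colon\widetilde X\to X$ and fundamental group $\pi$. Choose a $\pi$-stable $Z$ for $\widetilde X$. Then $A=Z^\pi$ is a noetherian central subalgebra of $\mathcal E_*=H_*(\Omega X)$, over which $\mathcal E_*$ is finite. Moreover, $\operatorname{Spec}A=(\operatorname{Spec}Z)/\pi$.

For an $\mathcal E$-module $M$, the set $\operatorname{supp}q^*M$ is $\pi$-stable. We define $\operatorname{supp}M$ to be its image in $\operatorname{Spec}A$.

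**Theorem 6.4.** *Support is a bijection from the localizing subcategories of $\mathsf D(\mathcal E)$ to the subsets of $\operatorname{Spec}A$.*

*Proof.* We have $q_!q^*M\simeq M\otimes k\pi$. Since $\pi$ is a finite $p$-group, $k$ and $k\pi$ build each other. Hence so do $M$ and $q_!q^*M$.

Suppose $\operatorname{supp}N\subseteq\operatorname{supp}M$. By Theorem 6.3, $q^*M$ builds $q^*N$. Applying $q_!$ shows that $M$ builds $N$. Since we may take $M$ to be a sum of objects from a given localizing subcategory, this proves injectivity.

Finally, $q^*q_!N$ is the sum of the $\pi$-translates of $N$. So every point of $\operatorname{Spec}A$ is the support of a module, and surjectivity follows as before. ∎

## 7. Small modules

### 7.1. Self-maps

The next lemma holds for any $k$-algebra spectrum $\mathcal E$.

**Lemma 7.1.** *Let $x\in\mathcal E_*$ be even and central. Every small module $M$ has a self-map inducing multiplication by a power of $x$ on $M_*$.*

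*Proof.* The property holds for $\mathcal E$ and passes to shifts and retracts. Let $g\colon M\to M'$ be a map of small modules with self-maps $f$ and $f'$. We may assume that both induce $x^N$.

Composition with $f$ and composition with $f'$ induce the same operator on $\operatorname{Ext}_{\mathcal E_*}(M_*,M'_*)$. By (2.2), the operator
$$u\longmapsto f'u-uf$$
on $[M,M']_*$ raises a finite filtration, and so is nilpotent. Its $p^n$th power is $u\mapsto f'^{\,p^n}u-uf^{p^n}$. After passing to powers, we may therefore assume that $f'g=gf$.

Extend $(f,f')$ to a self-map $f''$ of the cone of $g$. The long exact sequence shows that $f''_*-x^N$ has square zero. Hence $(f'')^p$ induces $x^{Np}$. ∎

Given an ideal $\mathfrak a=(x_1,\dots,x_r)$ with even central generators, take cones on such self-maps for $x_1,\dots,x_r$ in turn. This produces an $\mathfrak a$-torsion module $M/\!/\mathfrak a\in\operatorname{Thick}(M)$.

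### 7.2. Thick subcategories

Return to an elliptic space $X$. The homotopy of a small $\mathcal E$-module is finitely generated over $A$.

**Lemma 7.2.** *If $M$ is small, then $\operatorname{supp}M=\{\mathfrak p\mid (M_*)_{\mathfrak p}\ne0\}$. Every closed subset of $\operatorname{Spec}A$ is the support of a small module.*

*Proof.* For the first statement we may pass to the universal cover, and one inclusion is clear. Suppose $(M_*)_{\mathfrak p}\ne0$. Nakayama's lemma, applied at each cone, shows that $(M/\!/\mathfrak p)_{\mathfrak p}\ne0$. This module is $\Phi_{\mathfrak p}(M/\!/\mathfrak p)$, so $\Phi_{\mathfrak p}M\ne0$.

The same use of Nakayama's lemma shows that the support of $\mathcal E/\!/\mathfrak a$ is the zero locus of $\mathfrak a$. ∎

**Theorem 7.3.** *Support is a bijection from the thick subcategories of $\mathsf D^c(\mathcal E)$ to the specialization closed subsets of $\operatorname{Spec}A$.*

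*Proof.* Surjectivity follows from Lemma 7.2. Suppose the support of a small module $N$ is contained in that of a thick subcategory $\mathcal C$. Then $\mathcal C$ builds $N$ by Theorem 6.4, so $N\in\mathcal C$ by (2.1). ∎

**Corollary 7.4.** *If $X$ is simply connected and elliptic, every smashing subcategory of $\mathsf D(\mathcal E)$ is generated by small modules.*

*Proof.* Let $\mathcal L$ be smashing. Then $\mathcal L^\perp$ is also localizing, and the supports of $\mathcal L$ and $\mathcal L^\perp$ cover $\operatorname{Spec}Z$.

If $\mathfrak p\subseteq\mathfrak q$, there is a nonzero map $I(\mathfrak p)\to I(\mathfrak q)$. By (2.2) and Lemmas 3.3 and 4.2, it follows that $[\Phi_{\mathfrak p}\mathcal E,\Phi_{\mathfrak q}\mathcal E]_*\ne0$. So $\mathfrak p\in\operatorname{supp}\mathcal L$ forces $\mathfrak q\in\operatorname{supp}\mathcal L$. Now apply Lemma 7.2 and Theorem 6.3. ∎

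## 8. Singularity categories

### 8.1. Koszul duality

In this section $X$ is either a finite complex whose fundamental group is a finite $p$-group, or $BG^\wedge_p$ for a finite group $G$. Put $R=C^*(X)$. In both cases the category $\mathsf D^b(R)$ of [GS] consists of the modules with finitely generated homotopy [GS, §4.2]. For finite $X$ the normalization is $k\to R$.

Since $R$ is coconnective with $R_0=k$, the modules with finite dimensional homotopy form $\operatorname{Thick}(k)$. The Eilenberg–Moore theorem gives $\operatorname{Hom}_R(k,k)\simeq\mathcal E$; see [DGI1]. So $M^\sharp=\operatorname{Hom}_R(M,k)$ defines an equivalence
$$\operatorname{Thick}_R(k)^{\rm op}\simeq\mathsf D^c(\mathcal E).\tag{8.1}$$

Let $K$ be the Koszul complex on a homogeneous system of parameters of $R_*$, so that $K=R$ when $X$ is finite. If $M\in\mathsf D^b(R)$, then $M\otimes_RK$ has finite dimensional homotopy. It is nonzero when $M$ is nonzero.

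**Definition 8.1.** Suppose $X$ is elliptic. The *variety* of $M\in\mathsf D^b(R)$ is
$$V(M)=\operatorname{supp}\,(M\otimes_RK)^\sharp\subseteq\operatorname{Spec}A.$$
We write $\operatorname{supp}_RM\subseteq\operatorname{Spec}R_*$ for the support of $M_*$.

The parameters act nilpotently on objects of $\operatorname{Thick}(k)$. So if $M$ has finite dimensional homotopy, then $M$ and $M\otimes_RK$ finitely build each other, and $V(M)=\operatorname{supp}M^\sharp$. The variety of a nonzero small module is the closed point of $\operatorname{Spec}A$.

Put $\mathsf D^b_0(R)=\operatorname{Thick}(R,k)$. For finite $X$ this is all of $\mathsf D^b(R)$.

The same is true for $BG^\wedge_p$ when the centralizer of every element of order $p$ is $p$-nilpotent. Indeed, $\mathsf D^b(R)$ is then generated by the modules $C^*(BG;W)$ with $W$ a finite dimensional $kG$-module [BG2]. The stable category of the principal block is generated by $k$ [B1]. Projective modules have finite dimensional cohomology, and modules in other blocks have none.

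### 8.2. The classification

**Theorem 8.2.** *Suppose $X$ is elliptic. The invariants $(\operatorname{supp}_R,V)$ give a bijection from the nonzero thick subcategories of $\mathsf D^b_0(R)$ to the pairs of nonempty specialization closed subsets of $\operatorname{Spec}R_*$ and $\operatorname{Spec}A$.*

*The thick subcategories of $\mathsf D^b_0(R)/\mathsf D^c(R)$ correspond to the specialization closed subsets of $\operatorname{Proj}A$.*

*Proof.* For finite $X$, the space $\operatorname{Spec}R_*$ is a point, and the first assertion is Theorem 7.3 combined with (8.1).

Now take $X=BG^\wedge_p$. Thick subcategories of $\mathsf D^c(R)$ are classified by $\operatorname{supp}_R$, by [BIK2]. Let $M\in\mathsf D^b_0(R)$ be nonzero. The localization away from $K$ kills $k$, so it takes $M$ to a small object. By Thomason's localization theorem [Ne, Theorem 2.1], there is a triangle
$$P\longrightarrow M\oplus\Sigma M\longrightarrow C$$
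in which $P$ is small and $C_*$ is torsion for the augmentation ideal. Being finitely generated, $C_*$ is finite dimensional.

The triangle gives $V(C)\subseteq V(M)$, and also $V(K)\subseteq V(M)$. By Theorem 7.3 and (8.1), $M\otimes_RK$ finitely builds both $C$ and $K$. Therefore
$$\operatorname{Thick}(M)=\operatorname{Thick}(P\oplus K,\ C\oplus K).$$
The first generator is small, with $\operatorname{supp}_R(P\oplus K)=\operatorname{supp}_RM$. The second has finite dimensional homotopy, with $V(C\oplus K)=V(M)$.

By [BIK2] and Theorem 7.3, it follows that $M$ finitely builds $N$ whenever $\operatorname{supp}_RN\subseteq\operatorname{supp}_RM$ and $V(N)\subseteq V(M)$. A closed set has finitely many irreducible components, so this proves injectivity for arbitrary thick subcategories.

Any pair of nonempty closed sets is realized by the sum of a Koszul complex and a module with finite dimensional homotopy. This proves surjectivity.

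In both cases, the thick subcategories containing $R$ are those whose first invariant is all of $\operatorname{Spec}R_*$. The second assertion follows. ∎

### 8.3. Necessity of the growth condition

**Theorem 8.3.** *Let $X$ be a simply connected finite complex. The thick subcategories of $\mathsf D^b(R)$ are classified by the supports of the modules $M^\sharp_*$ over some noetherian central subalgebra of $H_*(\Omega X)$ if and only if $H_*(\Omega X)$ has polynomial growth.*

*Proof.* Polynomial growth suffices, by Theorems 3.1 and 8.2.

Conversely, suppose a noetherian central subalgebra $A'$ gives such a classification. Let $\mathfrak a$ be generated by finitely many even elements of positive degree, with radical the augmentation ideal of $A'$. Lemma 7.1 provides a small module $\mathcal E/\!/\mathfrak a$, supported at most at the closed point. The module $k=R^\sharp$ is small and supported at the closed point. Hence $k$ finitely builds $\mathcal E/\!/\mathfrak a$, which therefore has finite dimensional homotopy.

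If $f$ is a self-map of degree $d>0$ of a bounded below module $M$, then
$$\dim M_n\le\sum_{j\ge0}\dim\,(\operatorname{cone}f)_{n-jd}.$$
Applying this to each of the cones defining $\mathcal E/\!/\mathfrak a$ shows that $\mathcal E_*$ has polynomial growth. ∎

### 8.4. Two consequences

The following are analogues of theorems on complete intersection rings, due to Dwyer–Greenlees–Iyengar [DGI2] and Avramov–Buchweitz [AB] respectively.

**Corollary 8.4.** *Let $X$ be a finite elliptic complex, and let $M,N\in\mathsf D^b(R)$.*

1. *If $M\ne0$, then $M$ finitely builds $R$.*
2. *$[M,N]_*$ is finite dimensional if and only if $V(M)\cap V(N)$ contains no prime other than the closed point. In particular, this condition is symmetric in $M$ and $N$.*

*Proof.* Part (1) holds because $V(R)$ is the closed point.

For (2), we have $[M,N]_*=[N^\sharp,M^\sharp]_*$. Only finitely many $\operatorname{Ext}^s$ contribute to this in (2.2). Each is a finitely generated $A$-module supported in $V(M)\cap V(N)$. This gives one direction.

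If the intersection contains a nonmaximal prime $\mathfrak p$, then both $M^\sharp$ and $N^\sharp$ finitely build $\mathcal E/\!/\mathfrak p$. By Lemma 7.1, this module has a non-nilpotent self-map of positive degree. Its graded endomorphism ring is therefore infinite dimensional, and so $[N^\sharp,M^\sharp]_*$ is too. ∎

## 9. Examples

**Example 9.1** (*Homogeneous spaces*). Let $U$ be a simply connected compact Lie group and $L$ a closed connected subgroup. The homology of $\Omega U$ is commutative and has polynomial growth. The fibration
$$\Omega U\longrightarrow\Omega(U/L)\longrightarrow L$$
shows that $U/L$ is elliptic at every prime, so Theorem B applies to it.

When $L$ is trivial, $Z$ is spanned by the $p^n$th powers in $H_*(\Omega U)$. The thick subcategories of $\mathsf D_{\rm sg}(C^*(U))$ therefore correspond to the specialization closed subsets of $\operatorname{Proj}H_*(\Omega U;k)$. This includes the torsion primes of $U$. When $C^*(U)$ is an exterior algebra, it is the classification obtained from the BGG correspondence.

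**Example 9.2** (*Representation theory*). Take $G=A_4$ and $p=2$. By [GS, §10],
$$H_*(\Omega (BG^\wedge_2))\cong\Lambda(\sigma)\otimes k\langle\alpha,\beta\rangle/(\alpha^2,\beta^2).$$
This is finite and free over the central subalgebra $k[\alpha\beta+\beta\alpha]$. It thus has finite depth and is elliptic, with $c=1$.

Centralizers of involutions in $A_4$ are $2$-groups, so Theorem 8.2 describes all of $\mathsf D^b(C^*(BA_4))$. Each nonempty specialization closed subset of $\operatorname{Spec}H^*(BA_4)$ is the support of exactly two thick subcategories. One consists of the small modules with that support, and the other of all finitely generated modules with that support.

**Example 9.3** (*Rational spaces*). Let $X$ be the pullback of the unit tangent bundle of $S^6$ along a map $S^3\times S^3\to S^6$ of degree one. It is a simply connected closed manifold, with minimal model $\Lambda(a_3,b_3,c_5)$ and $dc=ab$.

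The ring $\mathcal E=C_*(\Omega X;\mathbb Q)$ is the enveloping algebra of the Heisenberg Lie algebra on $x,y$ and $z=[x,y]$. It has polynomial growth, and its centre is $\mathbb Q[z]$. The small modules $\mathcal E$ and $\mathcal E/\mathcal Ex$ are both free over the centre, so they have the same support.

However, $\mathcal E/\mathcal Ex$ does not build $\mathcal E$. To see this, consider the nonzero module $\mathbb Q[x^{\pm1}]$ on which $y$ and $z$ act as zero. It receives no nonzero maps from any shift of $\mathcal E/\mathcal Ex$.

So Theorems A and B fail in characteristic zero. Over $\mathbb F_p$, the same manifold is elliptic and both theorems apply to it.

## 10. Glossary

**Spaces and Hopf algebras**

* *elliptic space*: Section 1.2
* *elliptic*, *nilpotent*, *finite depth* (Hopf algebras): Section 3.1
* $Z$, $\mathfrak m$: Section 3.2
* $A$: Section 6.3

**Modules**

* *torsion*, *local*, $L_U$, $\Gamma_{\mathfrak a}$, $T$: Section 4
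* $\Phi_{\mathfrak p}$, $\operatorname{supp}$: Definition 4.1 and Section 6.3
* $M/\!/\mathfrak a$: Section 7.1
* $M^\sharp$, $\mathsf D^b_0(R)$: Section 8.1
* *variety*, $\operatorname{supp}_R$: Definition 8.1
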